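\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\dB}{\dot B}
\newcommand{\dH}{\dot H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Cin}{C_{\rm in}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\ii}{{\rm i}}
\newcommand{\w}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\let\pa=\partial
\let\f=\frac
\let\na=\nabla
\let\D=\Delta
\let\s=\sigma
\let\ve=\varepsilon

\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

\title[Sharp time-decay for 2-D inhomogeneous N-S]
{Sharp time-decay for 2-D inhomogeneous Navier-Stokes equations with bounded density}
\author{Claude}
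\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the time-decay of finite energy solutions to the 2-D inhomogeneous Navier-Stokes equations with merely bounded density. No smallness, regularity or limit at infinity is required, and vacuum is allowed if all balls of some fixed radius carry a definite mass. Our main estimate compares any Leray solution with the linear flow in which the density is frozen at its initial value. For $0<\s<2$, it shows that $\|\sqrt\rho u(t)\|_{L^2}=O(t^{-\s/2})$ if and only if the solenoidal part of $\rho_0u_0$ lies in $\dB^{-\s}_{2,\infty}$. For $\s=2$ the sharp rate is $t^{-1}\sqrt{\log t}$, and we characterize the densities for which the logarithm is absent. Away from vacuum, we also obtain the decay rates of the heat flow in $L^p$-based Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the large-time behaviour of a viscous incompressible fluid of variable density in the plane. Its density $\rho$, velocity $u$ and pressure $P$ satisfy
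\begin{equation}\label{INS}
\left\{\begin{array}{l}
\pa_t\rho+\dive(\rho u)=0,\qquad\qquad (t,x)\in\R^+\times\R^2,\\
\pa_t(\rho u)+\dive(\rho u\otimes u)-\D u+\na P=0,\\
\dive u=0,\\
(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0).
\end{array}\right.
\end{equation}

For $\rho\equiv1$ the picture is well understood. Building on Schonbek's Fourier splitting \cite{Sch}, Wiegner \cite{Wie} proved that $\|u(t)\|_{L^2}=O(t^{-\s/2})$ if $u_0\in L^2\cap\dB^{-\s}_{2,\infty}$ and $0<\s\le2$, and he estimated $u-e^{t\D}u_0$. The rate $t^{-1}$ cannot be improved in general \cite{MS}. Converse statements and two-sided bounds are due to Skal\'ak \cite{Ska} and Brandolese \cite{Bra}, and non-algebraic rates to Brandolese, Pageard and Perusato \cite{BPP}.

For bounded densities, global weak solutions are classical \cite{Lions}. Hao, Shao, Wei and Zhang \cite{HSWZ} constructed solutions that regularize instantly, and proved uniqueness when $\inf\rho_0>0$; see also \v Skondri\'c \cite{Sko}. Less is known about decay. Rates for weak solutions were given by Huang and Paicu \cite{HP}. Chemin and Zhang \cite{CZ} reached the rate $t^{-1}$ for localized perturbations of a constant density. Liu \cite{Liu} proved that for $p\in[2,\infty[$, $\theta\in[0,2]$ and $\s\in]0,2]$,
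\begin{equation}\label{Liu}
\|u(t)\|_{\dB^\theta_{p,1}}\le\Cin\,t^{\max\{\f1p-\f12-\f\s2,\,-\s\}-\f\theta2},\qquad t\ge1,
\end{equation}
provided $\rho_0u_0\in\dB^{-\s}_{2,\infty}$, $u_0\in\dB^0_{2,1}\cap\dB^0_{p,1}$, and $\rho_0-1\in\dB^1_{2,1}\cap\dB^{2-2/p}_{2,1}$ is small in $\dB^1_{2,1}$ in terms of $u_0$. Such a density is continuous and almost constant. For densities that are only bounded and bounded away from zero, Danchin \cite{Dan} obtained by duality estimates with a gain $t^{-\s/2}$ when $\PP(\rho_0u_0)\in\dH^{-\s}$ and $0<\s<1$. Here $\PP$ is the Leray projector.

\smallskip

Our goal is to treat the whole range $0<\s\le2$ for rough densities and large data. We assume throughout that $u_0\in L^2$, $\dive u_0=0$, and that for some positive $\rho^*$, $R_0$ and $\kappa$,
\begin{equation}\label{thick}
0\le\rho_0\le\rho^*,\qquad\int_{B(x,R_0)}\rho_0\,dy\ge\kappa\quad\forall\ x\in\R^2.
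\end{equation}
Among bounded nonnegative densities, this covers those with a positive lower bound, vacuum bubbles, and all nonzero periodic ones. We set
$$m_0=\PP(\rho_0u_0),\qquad E(t)=\|\sqrt\rho u(t)\|_{L^2}^2 .$$

\begin{defi}\label{defLeray}
A Leray solution is a distributional solution of \eqref{INS} such that $0\le\rho\le\rho^*$, $\rho\in C([0,\infty[;L^1_{\rm loc})$, $\sqrt\rho u\in C([0,\infty[;L^2)$, $\na u\in L^2(\R^+;L^2)$, and
\begin{equation}\label{energy}
E(t)+2\int_s^t\|\na u\|_{L^2}^2\,dt'\le E(s),\qquad\forall\ 0\le s\le t.
\end{equation}
\end{defi}

Such solutions exist, see Remark \ref{rmkexist}. Since $\rho_0$ need not approach a constant, we replace the heat flow by the solution $v$ of
\begin{equation}\label{lin}
\rho_0\pa_tv-\D v+\na\Pi=0,\qquad\dive v=0,\qquad\rho_0v|_{t=0}=\rho_0u_0,
\end{equation}
which is constructed in Section \ref{sec2}. We denote its energy by $F(t)=\|\sqrt{\rho_0}v(t)\|_{L^2}^2$. The basic result is the following.

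\begin{thm}\label{thm1}
Assume \eqref{thick}. There is a constant $C$, depending only on $\rho^*,R_0,\kappa$ and $E(0)$, such that every Leray solution satisfies
\begin{equation}\label{main}
\|\sqrt\rho\,(u-v)(t)\|_{L^2}\le\f Ct\Bigl(1+\int_0^tF(s)\,ds\Bigr),\qquad\forall\ t\ge1.
\end{equation}
Moreover $E(t)\to0$ as $t\to\infty$.
\end{thm}

Below the endpoint, it yields a complete description of algebraic decay.

\begin{thm}\label{thm2}
Assume \eqref{thick}, let $\s\in]0,2[$, and let $(\rho,u)$ be a Leray solution. Then
\begin{equation}\label{decay}
\|\sqrt\rho u(t)\|_{L^2}\le\Cin\w t^{-\f\s2},\qquad\forall\ t\ge0,
\end{equation}
holds for some $\Cin$ if and only if $m_0\in\dB^{-\s}_{2,\infty}$. In that case,
$$\liminf_{t\to\infty}t^{\f\s2}\|\sqrt\rho u(t)\|_{L^2}>0\iff\liminf_{t\to\infty}t^{\f\s2}\|e^{t\D}m_0\|_{L^2}>0 .$$
\end{thm}

At the endpoint, the answer depends on the density.

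\begin{thm}\label{thm3}
Assume \eqref{thick}.

{\rm(i)} If $m_0\in\dB^{-2}_{2,\infty}$, every Leray solution satisfies
$$\|\sqrt\rho u(t)\|_{L^2}\le\Cin\w t^{-1}\sqrt{\log(2+t)}.$$

{\rm(ii)} Estimate \eqref{decay} with $\s=2$ holds for all Leray solutions with initial density $\rho_0$ and $m_0\in\dB^{-2}_{2,\infty}$ if and only if there is a constant $D$ such that
\begin{equation}\label{D}
\sum_{R^{-1}\le2^j\le1}\|\D_j(\rho_0g)\|_{L^2}\le D\bigl(\|g\|_{L^2}+R^2\|\na^2g\|_{L^2}\bigr),\quad\forall\ R\ge1,\ g\in H^2.
\end{equation}

{\rm(iii)} For any $\ve\in]0,1/2]$, there are smooth data with $\|\rho_0-1\|_{L^\infty}\le\ve$ and $\|u_0\|_{L^2}+\|\rho_0u_0\|_{\dB^{-2}_{2,\infty}}\le\ve$ for which
$$\limsup_{t\to\infty}\f t{\sqrt{\log t}}\|u(t)\|_{L^2}>0 .$$
\end{thm}

Finally we estimate the norms that appear in \eqref{Liu}.

\begin{thm}\label{thm4}
Let $0<\rho_*\le\rho_0\le\rho^*$, $\s\in]0,2]$ and $m_0\in\dB^{-\s}_{2,\infty}$. If $\s=2$, assume also \eqref{D}. Then for all $t>0$,
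\begin{align}
\|u(t)\|_{\dB^\theta_{p,1}}&\le\Cin\w t^{-\f\s2}t^{\f1p-\f12-\f\theta2},&&p\in[2,\infty],\ \theta\in]2/p-1,2[,\label{besov}\\
\|(\na^2u,\na P)(t)\|_{L^p}&\le\Cin\w t^{-\f\s2}t^{\f1p-\f32},&&p\in[2,\infty[.\label{W2p}
\end{align}
Suppose in addition that for some $q\in[1,\infty[$ and $\beta\in]0,2]$,
\begin{equation}\label{reg}
\sup_{y\ne0}|y|^{-\beta}\int|\rho_0(x+y)-\rho_0(x)|^q\,dx<\infty .
\end{equation}
Then \eqref{D} is automatic, and for $t\ge1$ the bound \eqref{besov} also holds for $(p,\theta)=(2,0)$, and for $\theta=2$, $p\in[2,\infty[$.
\end{thm}

\begin{rmk}
Condition \eqref{reg} holds if $\na\rho_0\in L^2$, and also if $\rho_0$ takes two values across the boundary of a bounded Lipschitz domain. Thus Theorem \ref{thm4} contains \eqref{Liu}, without the smallness condition and with $u_0$ only in $L^2$. It gives a faster rate than \eqref{Liu} when $\s<1-2/p$. By Theorem \ref{thm3}, the case $\s=2$ of \eqref{Liu} does not extend to all bounded densities.
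\end{rmk}

\begin{rmk}\label{rmkD}
Condition \eqref{D} is satisfied if, for some $q\in[2,\infty]$,
\begin{equation}\label{suff}
\sup_{R\ge1}R^{-\f2q}\sum_{R^{-1}\le2^j\le1}\|\D_j\rho_0\|_{L^q}<\infty .
\end{equation}
Examples are periodic densities, and densities that differ from a constant by a function in some $L^r$, $r<\infty$. If $\w x\rho_0u_0\in L^1$ and $\int\rho_0u_0\,dx=0$, the rate $t^{-1}$ holds for every density satisfying \eqref{thick}. Both facts are proved in Section \ref{sec5}.
\end{rmk}

\begin{rmk}
Some assumption like \eqref{thick} is needed. If $\rho_0$ has compact support and $\int\rho_0u_0\,dx\neq0$, then $m_0\in\dB^{-1}_{2,\infty}$, but conservation of mass and momentum prevents the energy from decaying. For densities of finite mass we refer to \cite{SV,FLW}. With vacuum we only estimate the energy, and we do not address uniqueness.
\end{rmk}

\begin{rmk}
For $\rho\equiv1$, \eqref{main} gives Wiegner's error estimates, and a bound of this form appears in \cite{BPP} in terms of a suitable majorant of $F$. Our proof combines several known devices: duality for the momentum as in \cite{Dan}, the relative energy as in \cite{CSV}, the spectral version of Fourier splitting from \cite{BM}, and the estimate of density differences in $\dH^{-1}$ used for uniqueness in \cite{DW}. The additional idea is to freeze the density. This gives an autonomous self-adjoint problem, while $\rho-\rho_0$ is the divergence of $-\int_0^t\rho u\,ds$ and so contributes only quadratic errors.
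\end{rmk}

\noindent{\bf Notations:} All spaces are over $\R^2$, $\w t=1+t$, and $\dot u=\pa_tu+u\cdot\na u$. Constants $C$ depend only on $\rho^*,R_0,\kappa$, an upper bound for $E(0)$, and the exponents involved. Constants $\Cin$ may also depend on the other norms and constants in the hypotheses.

\section{Functional spaces and preliminary lemmas}\label{sec2}

We use the dyadic blocks $\D_j=\varphi(2^{-j}|D|)$ and $S_j=\chi(2^{-j}|D|)$ of \cite{BCD}. Here $\varphi$ is supported in $[3/4,8/3]$, $\chi$ in $[-4/3,4/3]$, and $\Id-S_j=\sum_{k\ge j}\D_k$. The norm of $\dB^s_{p,r}$ is $\|(2^{js}\|\D_jf\|_{L^p})_{j\in\Z}\|_{\ell^r}$. Bernstein's inequalities will be used without comment. Splitting $g=S_{j-3}g+(\Id-S_{j-3})g$, we get for $\f1p=\f1q+\f1r$ that
\begin{equation}\label{prod}
\|\D_j(bg)\|_{L^p}\le C\sum_{|k-j|\le2}\|\D_kb\|_{L^q}\|S_{j-3}g\|_{L^r}+C\|b\|_{L^\infty}\|(\Id-S_{j-3})g\|_{L^p}.
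\end{equation}

The first lemma collects what we need from the mass equation.

\begin{lem}\label{lemmass}
Let $(\rho,u)$ be a Leray solution and $t\ge0$. For $y\in H^1$ and $z\in H^1\cap W^{1,\infty}$,
\begin{equation}\label{drho}
\Bigl|\int(\rho(t)-\rho_0)\,y\cdot z\,dx\Bigr|\le C\Bigl(t\int_0^tE\,ds\Bigr)^{\f12}\bigl(\|\na y\|_{L^2}\|z\|_{L^\infty}+\|y\|_{L^2}\|\na z\|_{L^\infty}\bigr).
\end{equation}
For $z\in H^1_{\rm loc}$,
\begin{equation}\label{poinc}
\|z\|_{L^2}\le C\bigl(\|\sqrt{\rho(t)}\,z\|_{L^2}+\w t^{\f12}\|\na z\|_{L^2}\bigr).
\end{equation}
Finally,
\begin{equation}\label{intu}
\int_0^t\bigl(\|u\|_{L^2}^2+\w s\|\na u\|_{L^2}^2\bigr)ds\le C\Bigl(1+\int_0^tE\,ds\Bigr).
\end{equation}
\end{lem}

\begin{proof}
We have $\rho(t)-\rho_0=-\dive M$, where $M=\int_0^t\rho u\,ds$ satisfies $\|M\|_{L^2}^2\le\rho^*t\int_0^tE\,ds$. Testing with $y\cdot z\in L^1\cap H^1$ gives \eqref{drho}.

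Next let $0\le\vartheta\le1$ be a smooth function supported in $B(0,2)$ and equal to $1$ on $B(0,1)$, and set $\vartheta_R=\vartheta((\cdot-x)/R)$. For $R\ge R_0$, \eqref{thick} gives $\int\rho_0\vartheta_R\ge cR^2$. On the other hand,
$$\Bigl|\int(\rho(t)-\rho_0)\vartheta_R\Bigr|\le\|M\|_{L^2}\|\na\vartheta\|_{L^2}\le Ct .$$
So for $R=C_1\w t^{1/2}$ with $C_1$ large, $\rho(t)$ has mass at least $cR^2/2$ in $B=B(x,2R)$. If $\bar z$ is the mean of $z$ on $B$, Poincar\'e's inequality gives
$$\f c2R^2|\bar z|^2\le\int_B\rho|\bar z|^2\le2\int_B\rho|z|^2+CR^2\int_B|\na z|^2 .$$
Hence $\int_B|z|^2\le C\int_B\rho|z|^2+CR^2\int_B|\na z|^2$. Integration in $x$ yields \eqref{poinc}.

Lastly, \eqref{energy} implies $2\int_0^ts\|\na u\|_{L^2}^2ds=2\int_0^t\int_s^t\|\na u\|_{L^2}^2\,dt'ds\le\int_0^tE\,ds$. Together with \eqref{poinc}, this proves \eqref{intu}.
\end{proof}

Let $V$ be the space of divergence-free fields in $H^1$. By \eqref{intu}, $u\in L^2_{\rm loc}([0,\infty[;V)$. By density, for every $\phi\in C^1([t_1,t_2];V)$,
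\begin{equation}\label{weak}
\Bigl[\int\rho u\cdot\phi\,dx\Bigr]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\bigl(\rho u\cdot(\pa_s\phi+u\cdot\na\phi)-\na u:\na\phi\bigr)\,dx\,ds.
\end{equation}
In particular $m(t)=\PP(\rho u)(t)$ satisfies
\begin{equation}\label{mom}
m(t)=m_0+\D\int_0^tu\,ds-\PP\dive\int_0^t\rho u\otimes u\,ds .
\end{equation}

\begin{rmk}\label{rmkexist}
For $0\le\rho_0\le\rho^*$, $\rho_0\not\equiv0$ and divergence-free $u_0\in L^2$, Theorem 1.1 of \cite{HSWZ} provides a weak solution with $0\le\rho\le\rho^*$, $\sqrt\rho u\in C([0,\infty[;L^2)$, $(t^{1/2}\na u,t\sqrt\rho\dot u)\in L^\infty(\R^+;L^2)$ and $(\na u,t\na\dot u)\in L^2(\R^+;L^2)$. The proof of \eqref{poinc} only uses the mass equation and the boundedness of $E$. Hence, under \eqref{thick} and locally for $t>0$, this solution has $u\in L^\infty_t(H^2)$ and $\pa_tu\in L^2_t(H^1)$. It therefore satisfies \eqref{energy} with equality and is a Leray solution.
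\end{rmk}

We now solve \eqref{lin}. Let $H$ be the closure of $V$ in $L^2(\rho_0dx)$, with inner product $(f,g)_H=\int\rho_0f\cdot g\,dx$. It contains $u_0$. By \eqref{poinc} at $t=0$,
\begin{equation}\label{ip}
(z,z')_H+\int\na z:\na z'\,dx
\end{equation}
is an equivalent inner product on $V$. Let $V_1$ be the orthogonal complement of $V_0=\{z\in V:\rho_0z=0\}$ for \eqref{ip}. Then $V_1$ embeds injectively and densely in $H$. The closed form $\int\na z:\na z'\,dx$ on $V_1$ defines an injective self-adjoint operator $A\ge0$ on $H$. We view elements of $D(A^{1/2})=V_1$ as vector fields on the whole plane. Since $V_0$ and $V_1$ are also orthogonal for $\int\na z:\na z'\,dx$, we have
\begin{equation}\label{A}
\|A^{\f12}z\|_H\le\|\na z\|_{L^2}\quad(z\in V),\qquad-\D z=\PP(\rho_0Az)\quad(z\in D(A)),
\end{equation}
with equality in the first relation on $V_1$. The solution of \eqref{lin} is $v(t)=e^{-tA}u_0$. Its energy $F$ decreases to $0$, because $A$ is injective.

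\begin{lem}\label{lemA}
Let $f\in H$, $t\ge1/2$, $k\ge0$ be an integer, and $z=A^ke^{-tA}f$. Then
\begin{equation}\label{semi}
\|z\|_{L^2}+t^{\f12}\bigl(\|\na z\|_{L^2}+\|z\|_{L^\infty}\bigr)+t\bigl(\|\na^2z\|_{L^2}+\|\na z\|_{L^\infty}\bigr)\le Ct^{-k}\|f\|_H .
\end{equation}
Moreover, for $y\in V$ and $\tau\ge1$,
\begin{equation}\label{high}
\|y-e^{-\tau A}y\|_{L^2}\le C\sqrt\tau\,\|\na y\|_{L^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\|f\|_H=1$. The spectral theorem gives $\|z\|_H+t^{1/2}\|\na z\|_{L^2}\le Ct^{-k}$, and \eqref{poinc} at time $0$ bounds $\|z\|_{L^2}$. The same bounds hold for $Az$ with $k+1$ in place of $k$. By \eqref{A} and Ladyzhenskaya's inequality, it follows that $\|\na^2z\|_{L^2}\le Ct^{-k-1}$ and $\|\na^2z\|_{L^4}\le Ct^{-k-5/4}$. The inequalities
$$\|z\|_{L^\infty}\le C\|z\|_{L^2}^{\f12}\|\na^2z\|_{L^2}^{\f12},\qquad\|\na z\|_{L^\infty}\le C\|\na z\|_{L^2}^{\f13}\|\na^2z\|_{L^4}^{\f23}$$
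complete the proof of \eqref{semi}. Finally, $y-e^{-\tau A}y$ has $H$ norm at most $\sqrt\tau\|\na y\|_{L^2}$, and its gradient has $L^2$ norm at most $2\|\na y\|_{L^2}$. So \eqref{high} follows from \eqref{poinc} at time $0$.
\end{proof}

The following known results are only needed for Theorem \ref{thm4}.

\begin{lem}[\cite{Dan}, Theorem 1.1; \cite{HSWZ}; \cite{Sko}]\label{lemsmooth}
Let $0<\rho_*\le\rho_0\le\rho^*$. Then the Leray solution is unique, $\rho_*\le\rho\le\rho^*$, and
$$t^{\f12}\|\na u(t)\|_{L^2}+t\|\dot u(t)\|_{L^2}+t^{\f32}\|\na\dot u(t)\|_{L^2}\le C_*\|u_0\|_{L^2},\qquad\int_0^\infty t\|\na u\|_{L^\infty}^2dt\le C_*,$$
where $C_*$ depends only on $\rho_*,\rho^*$ and an upper bound for $\|u_0\|_{L^2}$.
\end{lem}

\section{Estimates of $\|\sqrt\rho(u-v)(t)\|_{L^2}$}\label{sec3}

In this section we prove Theorem \ref{thm1}. Set
$$w=u-v,\qquad W(t)=\|\sqrt\rho w(t)\|_{L^2}^2,\qquad J(t)=1+\int_0^t(E+F)\,ds,\qquad N(t)=\f{J(t)}t .$$
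Since $E$ and $F$ are nonincreasing, we have for $t\ge1$
\begin{equation}\label{mono}
E(t)+F(t/2)\le CN(t)\le C .
\end{equation}
Writing $v(t)=e^{-tA/2}v(t/2)$, we see that $A^kv(t)$ satisfies \eqref{semi} with $\|f\|_H$ replaced by $\sqrt{F(t/2)}$, hence by $\sqrt{N(t)}$.

We first compare $u$ and $v$ on the low modes of $A$.

\begin{lem}\label{lemdual}
Let $t>0$, $\tau\ge1$, $f\in H$ and $\phi=e^{-\tau A}f$. Then
\begin{equation}\label{dual}
\Bigl|\int\rho u(t)\cdot\phi\,dx-(v(t),\phi)_H\Bigr|\le C\Bigl(1+\f t\tau\Bigr)\f{J(t)}\tau\|f\|_H .
\end{equation}
\end{lem}

\begin{proof}
Let $\|f\|_H=1$, and use $\Phi(s)=e^{-(\tau+t-s)A}f$ in \eqref{weak} on $[0,t]$. We have $\pa_s\Phi=A\Phi$, $\int\na u:\na\Phi=(u,A\Phi)_H$ and $(u_0,\Phi(0))_H=(v(t),\phi)_H$. So the difference in \eqref{dual} equals
$$\int_0^t\!\!\int\rho u\cdot(u\cdot\na\Phi)\,dx\,ds+\int_0^t\!\!\int(\rho-\rho_0)\,u\cdot A\Phi\,dx\,ds .$$
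By \eqref{semi}, the first term is at most $CJ(t)/\tau$. By \eqref{drho}, \eqref{semi}, the Cauchy-Schwarz inequality and \eqref{intu}, the second is at most
$$C\sqrt{J(t)}\int_0^t\sqrt s\,\bigl(\tau^{-\f32}\|\na u\|_{L^2}+\tau^{-2}\|u\|_{L^2}\bigr)ds\le CJ(t)\bigl(t^{\f12}\tau^{-\f32}+t\tau^{-2}\bigr).$$
This proves \eqref{dual}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
{\bf Step 1.} We show that
\begin{equation}\label{step1}
W(t)\le CN(t)^2,\qquad\forall\ t\ge1 .
\end{equation}
Write $W=E-2\int\rho u\cdot v+\int\rho|v|^2$. We use \eqref{energy} for the first term, \eqref{weak} for the second, and the mass equation tested with $|v|^2$ for the third. In the sense of distributions on $]1,\infty[$, this gives
$$W'\le-2\int\na u:\na w\,dx-2\int\rho w\cdot(\pa_tv+u\cdot\na v)\,dx .$$
Since $\int\na v:\na w=-(\pa_tv,w)_H$, we obtain
$$W'+2\|\na w\|_{L^2}^2\le-2\int(\rho-\rho_0)\,w\cdot\pa_tv\,dx-2\int\rho w\cdot(u\cdot\na v)\,dx .$$
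The factor $(t\int_0^tE)^{1/2}$ in \eqref{drho} is at most $t\sqrt N$. Thus by \eqref{drho}, \eqref{semi}, \eqref{mono} and then \eqref{poinc}, the right-hand side is at most
$$\f{CN}t\bigl(\|w\|_{L^2}+\sqrt t\|\na w\|_{L^2}\bigr)\le\f{CN}t\bigl(\sqrt W+\sqrt t\|\na w\|_{L^2}\bigr).$$
Young's inequality yields
\begin{equation}\label{rel}
W'+\|\na w\|_{L^2}^2\le\f{W+CN^2}t .
\end{equation}

Next fix $\delta\in]0,1[$. For almost every $t\ge1/\delta$, let $\phi=e^{-\delta tA}w(t)$ and write
$$W=\Bigl(\int\rho u\cdot\phi\,dx-(v,\phi)_H\Bigr)-\int(\rho-\rho_0)\,v\cdot\phi\,dx+\int\rho w\cdot(w-\phi)\,dx .$$
The first two terms are at most $C_\delta N\|w\|_H$, by \eqref{dual} and by \eqref{drho}, \eqref{semi} respectively. By \eqref{high}, the third is at most $C\sqrt{\delta tW}\|\na w\|_{L^2}$, with $C$ independent of $\delta$. Also $\|w\|_H\le C(\sqrt W+\sqrt t\|\na w\|_{L^2})$ by \eqref{poinc}. Therefore
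$$W\le C_\delta N^2+C\delta t\|\na w\|_{L^2}^2 .$$
We fix $\delta$ so that $C\delta\le1/4$. Then \eqref{rel} gives $W'+3W/t\le CN^2/t$, that is, $(t^3W)'\le CJ^2$ for $t\ge1/\delta$. Since $J\ge1$ is nondecreasing and $W\le C$ on $[1,\infty[$, \eqref{step1} follows.

\smallskip
{\bf Step 2.} We show that for every $\eta>0$ there are $\eta'>0$ and $\Lambda>1$, depending only on $\eta$ and on the same quantities as $C$, such that
\begin{equation}\label{step2}
T\ge1\ \text{ and }\ F(T)\le\eta'\quad\Longrightarrow\quad E(\Lambda T)\le\eta .
\end{equation}
Let $\lambda\ge1$. For almost every $t\ge T$, put $\phi=e^{-\lambda tA}u(t)$ and write $E=\int\rho u\cdot\phi+\int\rho u\cdot(u-\phi)$. By \eqref{dual}, \eqref{mono} and \eqref{high},
$$E\le\bigl(\sqrt F+C\lambda^{-1}\bigr)\|u\|_H+C\sqrt{\lambda tE}\,\|\na u\|_{L^2}.$$
Estimating $\|u\|_H$ by \eqref{poinc}, we deduce that $E\le C\bigl(F+\lambda^{-2}+\lambda t\|\na u\|_{L^2}^2\bigr)$. By \eqref{energy}, there is a set of positive measure of times $t\in[T,\Lambda T]$ where $t\|\na u\|_{L^2}^2\le E(0)/\log\Lambda$. Hence
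$$E(\Lambda T)\le C\bigl(\eta'+\lambda^{-2}+\lambda/\log\Lambda\bigr).$$
Choosing $\eta'$, then $\lambda$, then $\Lambda$ proves \eqref{step2}. As $F\to0$, this also shows that $E\to0$.

\smallskip
{\bf Step 3.} It remains to remove $E$ from $J$. By \eqref{step1} and \eqref{semi}, $E(t)\le CN(t)^2+CF(t/2)$ for $t\ge1$. Hardy's inequality gives $\int_1^tN^2\le2+8\int_0^t(E+F)^2$. Since $F\le E(0)$, we find
$$\int_0^tE\,ds\le C_2\Bigl(1+\int_0^tF\,ds+\int_0^tE^2\,ds\Bigr).$$
Apply \eqref{step2} with $\eta=1/(2C_2)$ and $T=\inf\{t\ge1:F(t)\le\eta'\}$. Then
$$\int_0^tE^2\,ds\le\Lambda E(0)^2\min\{t,T\}+\eta\int_0^tE\,ds,\qquad\min\{t,T\}\le1+\f1{\eta'}\int_0^tF\,ds .$$
Absorbing the term with $\eta$, we conclude that
\begin{equation}\label{N}
N(t)\le\f Ct\Bigl(1+\int_0^tF\,ds\Bigr),\qquad\forall\ t\ge1.
\end{equation}
Together with \eqref{step1}, this is \eqref{main}.
\end{proof}

We record a consequence. By \eqref{drho} with $y=z=v(t)$, we have $\bigl|\|\sqrt\rho v\|_{L^2}^2-F\bigr|\le C\sqrt NF(t/2)$. So \eqref{step1} implies
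\begin{equation}\label{EF}
\bigl|\sqrt{E(t)}-\sqrt{F(t)}\bigr|\le C\bigl(N(t)+N(t)^{\f14}\sqrt{F(t/2)}\bigr),\qquad\forall\ t\ge1.
\end{equation}

\section{Decay estimates of the energy when $\s\in]0,2[$}\label{sec4}

The decay of $v$ is governed by $K(t)=\|(\Id-t\D)^{-1}m_0\|_{L^2}$, a quantity that involves the density only through $m_0$.

\begin{lem}\label{lemK}
For $t\ge1$,
\begin{equation}\label{K}
\sqrt{F(t)}\le CK(t),\qquad K(t)\le\f Ct\Bigl(1+\int_0^t\sqrt F\,ds\Bigr).
\end{equation}
\end{lem}

\begin{proof}
For $f\in H$, self-adjointness gives
\begin{equation}\label{pair}
(v(t),f)_H=\int m_0\cdot e^{-tA}f\,dx=\int\rho_0u_0\cdot e^{-tA}f\,dx .
\end{equation}
Since $\|(\Id-t\D)e^{-tA}f\|_{L^2}\le C\|f\|_H$ by \eqref{semi}, the first inequality follows. Next, \eqref{lin} gives $m_0=\PP(\rho_0v(t))-\D\int_0^tv\,ds$. Thus
$$K(t)\le C\sqrt{F(t)}+\f1t\int_0^t\|v\|_{L^2}\,ds .$$
By \eqref{poinc} and the spectral theorem, $\|v(s)\|_{L^2}\le C(1+s^{-1/2})\sqrt{F(s/2)}$. This gives the second inequality.
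\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
By Plancherel's identity,
\begin{equation}\label{Kdy}
K(t)^2\le C\sum_{j\in\Z}(1+4^jt)^{-2}\|\D_jm_0\|_{L^2}^2 .
\end{equation}
Let $m_0\in\dB^{-\s}_{2,\infty}$. Then \eqref{K} and \eqref{Kdy} give $F\le\Cin\w t^{-\s}$. By \eqref{N}, $N$ is bounded by $\Cin$ times $t^{-\s}$, $t^{-1}\log(2+t)$ or $t^{-1}$, according as $\s<1$, $\s=1$ or $\s>1$. So \eqref{EF} proves \eqref{decay}, and also that
\begin{equation}\label{small}
\sqrt E-\sqrt F=o(t^{-\f\s2})\qquad\text{as }t\to\infty .
\end{equation}

Conversely, assume \eqref{decay}. By \eqref{poinc} and \eqref{energy}, $\int_T^{2T}\|u\|_{L^2}^2ds\le CTE(T)$ for $T\ge1$. Summing over dyadic intervals, and using \eqref{intu} on $[0,1]$, we get $\int_0^t(\|u\|_{L^2}+E)\,ds\le\Cin t^{1-\s/2}$ for $t\ge1$. Now \eqref{mom} yields
$$\|\D_jm_0\|_{L^2}\le C\sqrt{E(t)}+C4^j\int_0^t\bigl(\|u\|_{L^2}+E\bigr)ds .$$
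For $j\le0$, the choice $t=4^{-j}$ gives $\|\D_jm_0\|_{L^2}\le\Cin2^{j\s}$. For $j>0$ this bound holds because $m_0\in L^2$.

It remains to treat the lower bounds. If $K(t)\ge ct^{-\s/2}$ for large $t$, then by \eqref{K} and the upper bound on $F$, we have for $\delta\in]0,1[$ and large $t$
$$c't^{1-\f\s2}\le1+\int_0^t\sqrt F\,ds\le1+\Cin(\delta t)^{1-\f\s2}+t\sqrt{F(\delta t)},$$
where $c'>0$ is independent of $\delta$. Taking $\delta$ small shows that $\liminf t^\s F>0$. The converse follows from the first inequality in \eqref{K}. In view of \eqref{small}, $\liminf t^\s E>0$ is therefore equivalent to $\liminf t^{\s/2}K>0$. The same argument for the density $1$ and the velocity $m_0$ shows that the latter is equivalent to $\liminf t^{\s/2}\|e^{t\D}m_0\|_{L^2}>0$.
\end{proof}

\begin{rmk}\label{rmkdata}
Given a divergence-free $\mu\in L^2$, let $u_0\in V$ represent the functional $z\mapsto\int\mu\cdot z\,dx$ for the inner product \eqref{ip}. Then
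$$m_0=\mu+\D u_0,\qquad\D u_0\in L^2\cap\dH^{-2}.$$
In particular $\|e^{t\D}(m_0-\mu)\|_{L^2}=O(t^{-1})$. So for every density satisfying \eqref{thick}, every rate in Theorem \ref{thm2} is attained with a two-sided bound.
\end{rmk}

\section{Decay estimates of the energy when $\s=2$}\label{sec5}

Let $m_0\in\dB^{-2}_{2,\infty}$. In \eqref{Kdy}, each $j$ with $t^{-1}\le4^j\le1$ contributes at most $\Cin t^{-2}$, and so do all the other $j$ together. Thus $F\le\Cin\w t^{-2}\log(2+t)$. In particular $F$ is integrable, and \eqref{N} and \eqref{EF} give
\begin{equation}\label{EF2}
\bigl|\sqrt{E(t)}-\sqrt{F(t)}\bigr|\le\Cin t^{-1},\qquad\forall\ t\ge1 .
\end{equation}
This proves part (i) of Theorem \ref{thm3}, and reduces the other two parts to the linear flow.

\begin{proof}[{\bf Proof of Theorem \ref{thm3} (ii)}]
{\bf Step 1.} Assume \eqref{D}. Let $t=R^2\ge1$, $\|f\|_H=1$ and $z=e^{-tA}f$. By \eqref{A}, \eqref{D} with $g=Az$, and \eqref{semi},
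$$\sum_{R^{-1}\le2^j\le1}4^j\|\D_jz\|_{L^2}\le C\sum_{R^{-1}\le2^j\le1}\|\D_j(\rho_0Az)\|_{L^2}\le CDt^{-1}.$$
The sum over $2^j<R^{-1}$ is at most $CR^{-2}\|z\|_{L^2}\le Ct^{-1}$. The frequencies $2^j>1$ contribute at most $C\|m_0\|_{L^2}\|\na^2z\|_{L^2}\le Ct^{-1}$ to \eqref{pair}. Hence $\sqrt F\le\Cin t^{-1}$, and we conclude by \eqref{EF2}.

\smallskip
{\bf Step 2.} Conversely, assume that the rate $t^{-1}$ holds for all data with $m_0\in\dB^{-2}_{2,\infty}$. In the rest of this proof, constants may depend on $\rho_0$. Let $X$ be the Banach space of divergence-free fields in $L^2\cap\dB^{-2}_{2,\infty}$. For $\mu\in X$, take the data of Remark \ref{rmkdata}. By \eqref{EF2}, $\sqrt F=O(t^{-1})$. Since
$$\int\mu\cdot e^{-tA}f\,dx=(v(t),f)_H-\int u_0\cdot\D e^{-tA}f\,dx,$$
\eqref{semi} and the uniform boundedness principle give
$$\Bigl|\int\mu\cdot e^{-tA}f\,dx\Bigr|\le Ct^{-1}\|\mu\|_X\|f\|_H,\qquad\forall\ t\ge1 .$$
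For $R\ge1$, consider the seminorm
$$\cN(f)=\sum_{R^{-1}\le2^j\le1}\|\D_j\PP(\rho_0f)\|_{L^2}\le CR\|f\|_H .$$
With $z=e^{-tA}f$, choose $\mu=\sum4^j\D_j^2z/\|\D_jz\|_{L^2}$, summed over those $j$ in the same range for which $\D_jz\ne0$. Then $\|\mu\|_X\le C$, and \eqref{A} gives
\begin{equation}\label{NA}
\cN(Ae^{-tA}f)\le Ct^{-1}\|f\|_H,\qquad\forall\ t\ge1,
\end{equation}
with $C$ independent of $R$. For $\psi\in V$, the spectral theorem gives
$$\psi=\bigl(\Id-(\Id+2A)e^{-2A}\bigr)\psi+4\int_1^\infty tA^2e^{-2tA}\psi\,dt\qquad\text{in }H .$$
The first term has $H$ norm at most $C\|\na\psi\|_{L^2}$. By \eqref{NA}, it follows that
$$\cN(\psi)\le CR\|\na\psi\|_{L^2}+C\int_1^\infty\|Ae^{-tA}\psi\|_H\,dt .$$
The integrand is at most $Ct^{-1/2}\|\na\psi\|_{L^2}$. It is also at most $Ct^{-5/4}\|\rho_0\psi\|_{\dH^{-1/2}}$, by duality, since \eqref{semi} gives $\|Ae^{-tA}f\|_{\dH^{1/2}}\le Ct^{-5/4}\|f\|_H$. Splitting the integral at $t=R^2$, we obtain
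\begin{equation}\label{Npsi}
\cN(\psi)\le C\bigl(R\|\na\psi\|_{L^2}+R^{-\f12}\|\rho_0\psi\|_{\dH^{-1/2}}\bigr).
\end{equation}
This extends to complex-valued $\psi$.

\smallskip
{\bf Step 3.} Let $\|g\|_{L^2}+R^2\|\na^2g\|_{L^2}\le1$. For $|\xi|\le2/R$, set $\psi_\xi=R\na^\perp(e^{\ii\xi\cdot x}g)$. Then $R\|\na\psi_\xi\|_{L^2}\le C$ and
$$\rho_0\psi_\xi=e^{\ii\xi\cdot x}\bigl(\ii R\xi^\perp\rho_0g+R\rho_0\na^\perp g\bigr).$$
The mean of $|\eta+\xi|^{-1}$ over $|\xi|\le2/R$ is at most $CR$, uniformly in $\eta\in\R^2$. By Plancherel's identity, the mean of $\|\rho_0\psi_\xi\|^2_{\dH^{-1/2}}$ is thus at most $CR$. Let $(e_1,e_2)$ be the canonical basis. By Chebyshev's inequality and \eqref{Npsi}, there are $\xi_1,\xi_2$ with
$$|R\xi_l-e_l|\le1/4,\qquad\cN(\psi_{\xi_l})+\cN(\psi_{-\xi_l})\le C,\qquad l=1,2 .$$
Now $\|\D_j\PP f\|_{L^2}$ is comparable to $2^{-j}\|\D_j\curl f\|_{L^2}$, and
$$\curl(\rho_0\psi_\xi)=Re^{\ii\xi\cdot x}\cL_\xi g,\qquad\cL_\xi g=(\na+\ii\xi)\cdot\bigl(\rho_0(\na+\ii\xi)g\bigr).$$
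Let $\sum'$ denote summation over $8/R\le2^j\le1/4$. In this range, multiplication by $e^{\ii\xi\cdot x}$ moves the frequencies of $\D_j$ only into blocks $\D_k$ with $|k-j|\le2$. Hence $\sum'2^{-j}R\|\D_j\cL_{\pm\xi_l}g\|_{L^2}\le C$. We use the identity
$$\cL_\xi g-\cL_{-\xi}g=2\ii\,\xi\cdot\na(\rho_0g)+2\ii\rho_0\,\xi\cdot\na g .$$
Its last term contributes at most $CR\|\na g\|_{L^2}\le C$ to the sum. Therefore
$${\sum}'2^{-j}\|R\xi_l\cdot\na\D_j(\rho_0g)\|_{L^2}\le C,\qquad l=1,2 .$$
As $R\xi_1$ and $R\xi_2$ are uniformly independent, we get $\sum'\|\D_j(\rho_0g)\|_{L^2}\le C$. At most five more indices occur in \eqref{D}, and each contributes at most $C$.
\end{proof}

\begin{proof}[{\bf Proof of Remark \ref{rmkD}}]
Assume \eqref{suff}, and let $\|g\|_{L^2}+R^2\|\na^2g\|_{L^2}\le1$. For $\f1r=\f12-\f1q$, we have $\|g\|_{L^r}\le CR^{-2/q}$ and $\|(\Id-S_{j-3})g\|_{L^2}\le C(2^jR)^{-2}$. Summing \eqref{prod} with $p=2$ over $R^{-1}\le2^j\le1/4$ gives \eqref{D}, the two remaining indices being trivial. Both examples satisfy \eqref{suff} with $q=\infty$.

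If $\w x\rho_0u_0\in L^1$ and $\int\rho_0u_0=0$, we may subtract from $z=e^{-tA}f$ its value at $x=0$ in the last integral of \eqref{pair}. That integral is then at most $\||x|\rho_0u_0\|_{L^1}\|\na z\|_{L^\infty}$. So $\sqrt F\le\Cin t^{-1}$ by \eqref{semi}, and \eqref{N} and \eqref{EF} apply.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm3} (iii)}]
We let the density oscillate at $L$ different scales on $L$ neighbouring rings. Data oscillating in phase with it will produce a large-scale flow amplified by $\sqrt L$.

\smallskip
{\bf Step 1.} We construct the data. Write $r=|x|$ and $e_\perp=x^\perp/r$. Fix nonzero functions $\omega\in C_c^\infty(]0,1[)$ and $\zeta\in C_c^\infty(]1,2[)$, with $0\le\omega\le1$. For $k\ge1$, let $L=2^k$ and $R=8^L$. For $L<l\le2L$, set
$$\omega_l(r)=\omega(Lr/R-l+1).$$
This defines $\omega_l$ for every $l\ge3$, and the supports are disjoint. Let
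$$a=\sum_{l\ge3}\omega_l(r)\cos(2^{-l}r),\qquad\rho_0=1+\ve a .$$
Since $L/R\le2^{-l}$, all derivatives of $\rho_0$ are bounded. With the same $k,L,R,l$, define
$$\psi=R^{-1}\zeta(r/R)e_\perp,\qquad n_l=2^l\sqrt L\,R^{-1}\na^\perp\bigl(\zeta(r/R)\omega_l(r)\sin(2^{-l}r)\bigr),\qquad n^k=\sum_{L<l\le2L}n_l .$$
The support of $\omega_l$ has area at most $CR^2/L$. Hence $\|n_l\|_{\dH^s}\le C_s2^{-ls}$ for all integers $s\ge-1$, and in particular
\begin{equation}\label{nl}
\|\D_jn_l\|_{L^2}\le C2^{-|j+l|}.
\end{equation}
The terms in which the derivative falls on the cut-off functions have $L^2$ norm at most $C2^lL/R\le CL2^{-L}$. So
\begin{equation}\label{nk}
\|n^k-\sqrt L\,a\psi\|_{L^2}\le C .
\end{equation}

Smooth fields of the form $h(r)e_\perp$ are divergence-free, and this class is stable under $\D$ and under multiplication by $\rho_0^{-1}$. Thus $A=-\rho_0^{-1}\D$ on $\psi$ and on $n^k$. For $\eta>0$ and signs $\epsilon_k=\pm1$, put
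$$u_0=\eta\sum_{k\ge1}\epsilon_kAn^k,\qquad\text{so that}\qquad\rho_0u_0=-\eta\D\sum_{k\ge1}\epsilon_kn^k .$$
The field $u_0$ is divergence-free and lies in every $H^s$. By \eqref{nl}, $\|u_0\|_{L^2}+\|\rho_0u_0\|_{\dB^{-2}_{2,\infty}}\le C\eta$ for all choices of signs. We fix $\eta$ with $C\eta\le\ve$.

\smallskip
{\bf Step 2.} We bound the evolution of one block from below. Let $t_k=c_0R^2$ and $y=Ae^{-t_kA}\psi$. For a small absolute constant $c_0$, the spectral theorem gives
$$(\psi,y)_H\ge\|\na\psi\|_{L^2}^2-t_k\|A\psi\|_H^2\ge cR^{-2},\qquad\|y\|_{L^2}+R\|\na y\|_{L^2}\le CR^{-2}.$$
Let $\gamma=\f12\int_0^1\omega^2$. We have
$$\rho_0a=\ve\gamma\rho_0+h,\qquad h=(1-\ve^2\gamma)a+\ve(a^2-\gamma).$$
We claim that $G(r)=\int_R^rh\,ds$ satisfies $|G|\le CR/L$ on $[R,2R]$. Indeed, an integration by parts bounds the primitives of $\omega_l\cos(2^{-l}r)$ and of $\omega_l^2\cos(2^{1-l}r)$ by $C2^l$, and $\sum_{L<l\le2L}2^l\le CR/L$. The remaining part of $a^2-\gamma$ is $\f12\sum_l\omega_l^2-\gamma$, which has mean zero on each of the $L$ consecutive intervals of length $R/L$. This proves the claim. Integrating by parts in the radial direction, we obtain
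$$\Bigl|\int h\,\psi\cdot y\,dx\Bigr|\le\f{CR}L\bigl(R^{-1}\|y\|_{L^2}+\|\na y\|_{L^2}\bigr)\le\f C{LR^2}.$$
Together with \eqref{nk}, this gives
$$(e^{-t_kA}An^k,\psi)_H=(n^k,y)_H\ge\ve\gamma\sqrt L\,(\psi,y)_H-CR^{-2}\ge(c\ve\sqrt L-C)R^{-2}.$$
Since $\|\psi\|_H\le C$ and $\log t_k\le CL$, we conclude that for large $k$
\begin{equation}\label{block}
\|e^{-t_kA}An^k\|_H\ge c\,\ve\,t_k^{-1}\sqrt{\log t_k}.
\end{equation}

\smallskip
{\bf Step 3.} Choose the signs independently and uniformly at random. Flipping $\epsilon_k$ alone changes $v(t_k)$ by $\pm2\eta e^{-t_kA}An^k$. So $\|v(t_k)\|_H\ge\eta\|e^{-t_kA}An^k\|_H$ with probability at least $1/2$. By Fatou's lemma, with probability at least $1/2$ this happens for infinitely many $k$. For such a choice of signs, \eqref{block} and \eqref{EF2} complete the proof.
\end{proof}

\section{Decay estimates of $\|u(t)\|_{\dB^\theta_{p,1}}$}\label{sec6}

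We now prove Theorem \ref{thm4}. Under its hypotheses, \eqref{decay} holds by Theorems \ref{thm2} and \ref{thm3}. Put $R=\sqrt t$ and $\alpha=\w t^{-\s/2}$. By uniqueness, we may apply Lemma \ref{lemsmooth} from the initial time $t/2$. This gives
\begin{equation}\label{sm}
\|u(t)\|_{L^2}+R\|\na u(t)\|_{L^2}+R^2\|\dot u(t)\|_{L^2}+R^3\|\na\dot u(t)\|_{L^2}\le\Cin\alpha .
\end{equation}
By the Gagliardo-Nirenberg inequality,
\begin{equation}\label{dotu}
\|\dot u(t)\|_{L^r}\le\Cin\alpha R^{\f2r-3},\qquad r\in[2,\infty[.
\end{equation}
Since $\D u=\PP(\rho\dot u)$ and $\na P=(\PP-\Id)(\rho\dot u)$, we get \eqref{W2p}. For finite $r\in[2,p]$, Bernstein's inequalities then give
\begin{equation}\label{blocks}
\|\D_ju(t)\|_{L^p}\le\Cin\alpha R^{\f2p-1}\min\bigl\{(2^jR)^{1-\f2p},\ (2^jR)^{-2+\f2r-\f2p}\bigr\}.
\end{equation}
Take $r=p$ if $p<\infty$, and $r$ large if $p=\infty$. Multiplying by $2^{j\theta}$ and summing proves \eqref{besov}.

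\smallskip

From now on assume \eqref{reg}. Since $\rho_0$ is bounded, we may increase $q$, and we take $q>p\ge2$, where $p$ is the finite exponent under consideration. Then $\|\D_j\rho_0\|_{L^q}\le\Cin2^{-j\beta/q}$, which implies \eqref{suff} and hence \eqref{D}. The next lemma, proved in Appendix \ref{appA}, shows that enough of this regularity persists.

\begin{lem}\label{lemrho}
For all $t\ge0$ and $j\in\Z$,
$$\|\D_j\rho(t)\|_{L^q}\le\Cin\bigl(2^{-\f{j\beta}{2q}}+2^{-\f{2j}q}\bigr),\qquad\|(\Id-S_0)\rho(t)\|_{L^q}\le\Cin .$$
\end{lem}

{\bf Step 1.} We treat $\theta=2$. Let $t\ge1$ and $\f1r=\f1p-\f1q$. By \eqref{sm},
$$\|(\Id-S_{j-3})\dot u\|_{L^p}\le\Cin\alpha2^{-\f{2j}p}R^{-3}.$$
So \eqref{prod}, Lemma \ref{lemrho} and \eqref{dotu} yield
$$\sum_{2^j\ge R^{-1}}4^j\|\D_ju\|_{L^p}\le C\sum_{2^j\ge R^{-1}}\|\D_j(\rho\dot u)\|_{L^p}\le\Cin\alpha\bigl(R^{\f2q}R^{\f2r-3}+R^{\f2p-3}\bigr)\le\Cin\alpha R^{\f2p-3}.$$
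By \eqref{blocks}, the frequencies $2^j<R^{-1}$ obey the same bound.

\smallskip
{\bf Step 2.} We treat $(p,\theta)=(2,0)$. For $s\ge0$, let $\cH^s=L^2\cap\dH^{-s}$, with norm $\|\max\{1,|\xi|^{-1}\}^s\widehat f\|_{L^2}$. We first check that multiplication by $\rho(t)$ is bounded on $\cH^{1/q}$, uniformly in $t$. For $b=S_0\rho(t)$, Lemma \ref{lemrho} and \eqref{prod} give
$$\|\D_j(bg)\|_{L^2}\le\Cin\sum_{k<j}2^{\f{2(k-j)}q}\|\D_kg\|_{L^2}+C\sum_{k\ge j-3}\|\D_kg\|_{L^2}.$$
So $b$ is a multiplier of $\dH^{1/q}$, and by duality of $\dH^{-1/q}$. The function $\rho-b$ is bounded in $L^{2q}$, so it maps $L^2$ into $L^{2q/(q+1)}\subset\dH^{-1/q}$. This proves the claim.

The operator $\mathcal T=\PP(1-\rho(t)/\rho^*)$ is therefore bounded on $\cH^{1/q}$, and its norm on $L^2$ is at most $1-\rho_*/\rho^*$. By complex interpolation, its norm on $\cH^s$ is at most $1-\rho_*/(2\rho^*)$ for some $s\in]0,\min\{\s,1/q\}[$ independent of $t$. Since $u=\mathcal Tu+m/\rho^*$, a Neumann series gives
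$$\|u(t)\|_{\cH^s}\le\Cin\|m(t)\|_{\cH^s}.$$
By \eqref{mom} and $s<\s$, the right-hand side is locally bounded in time. Let $\lambda=\delta\w t^{-1/2}$ with $\delta\in]0,1[$. We use \eqref{mom} for $|\xi|\le\lambda$ and the $L^2$ norm of $m$ for $|\xi|>\lambda$, and find
$$\|u(t)\|_{\cH^s}\le\Cin\Bigl(\lambda^{\s-s}+\lambda^2\int_0^t\|u\|_{\cH^s}\,dt'+\lambda^{2-s}\int_0^tE\,dt'+\lambda^{-s}\sqrt{E(t)}\Bigr).$$
By \eqref{decay}, $\int_0^tE\le\Cin\w t^{1-\s/2}$. Since $(\s-s)/2<1$, the finite quantity $Z(T)=\sup_{t\le T}\w t^{(\s-s)/2}\|u(t)\|_{\cH^s}$ satisfies
$$Z(T)\le\Cin\delta^{-s}+\Cin\delta^2Z(T).$$
Taking $\delta$ small, we get $Z\le\Cin$. Finally, for $t\ge1$, \eqref{sm} gives
$$\|u(t)\|_{\dB^0_{2,1}}\le C\|u(t)\|_{\dH^{-s}}^{\f1{1+s}}\|\na u(t)\|_{L^2}^{\f s{1+s}}\le\Cin t^{-\f\s2}.$$
Theorem \ref{thm4} is proved.

\appendix

\section{The proof of Lemma \ref{lemrho}}\label{appA}

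By \eqref{besov} with $p=\infty$ and $\theta=0,1$, we have $\|u(s)\|_{L^\infty}\le\Cin s^{-1/2}$ and $\int_1^\infty\|\na u\|_{L^\infty}ds\le\Cin$. Combining this with the last bound of Lemma \ref{lemsmooth}, we get for $0<h\le1$
$$\int_{h^2}^\infty\|\na u\|_{L^\infty}\,ds\le\Cin\bigl(1+\sqrt{\log(1/h)}\bigr).$$

Fix $t>0$. For $0<s\le t$, let $Y_s(x)$ be the position at time $s$ of the particle located at $x$ at time $t$. The map $Y_s$ is Lipschitz and measure preserving, and $\rho(t)=\rho(s)\circ Y_s$. As $s\to0$, it converges uniformly to a measure preserving map $Y_0$, with $|Y_s-Y_0|\le\Cin\sqrt s$. Since $\rho(s)\to\rho_0$ in $L^1_{\rm loc}$, we have $\rho(t)=\rho_0\circ Y_0$.

Let $|x-x'|\le h$. We apply Gronwall's lemma between the times $s=\min\{h^2,1,t\}$ and $t$, and use the displacement bound on $[0,s]$. This gives $|Y_0(x)-Y_0(x')|\le\nu(h)$, where
$$\nu(h)=\Cin h^{1-\f\beta8}\quad(h\le1),\qquad\nu(h)=\Cin h\quad(h\ge1).$$
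Changing variables by $Y_0$ and using \eqref{reg}, we obtain
$$h^{-2}\iint_{|x-x'|\le h}|\rho(t,x)-\rho(t,x')|^q\,dx\,dx'\le\Cin h^{-2}\nu(h)^{2+\beta}\le\Cin\bigl(h^{\f\beta2}+h^2\bigr).$$
For $t=0$ this bound follows directly from \eqref{reg}.

The kernel of $\D_j$ has integral zero and decays rapidly at the scale $2^{-j}$. By H\"older's inequality and a dyadic decomposition in $|x-x'|$,
$$\|\D_j\rho(t)\|_{L^q}^q\le C\sum_{k\ge0}2^{-5k}4^j\iint_{|x-x'|\le2^{k-j}}|\rho(t,x)-\rho(t,x')|^q\,dx\,dx'\le\Cin\bigl(2^{-\f{j\beta}2}+2^{-2j}\bigr).$$
The kernel of $S_0$ has integral one, so the same argument with $j=0$ bounds $\rho-S_0\rho$ in $L^q$. \qed

\end{document}
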